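# Canonical integral models of abelian type via a Hodge type cover

Claude

*Autonomous unpublished manuscript*

**Abstract.** Daniels and Youcis proved that the Kisin–Pappas–Zhou integral models of Shimura varieties of abelian type are canonical in the sense of Pappas and Rapoport. We give a short proof. We show that the cuspidal quotient $(G^c,X^c)$ of the given datum $(G,X)$ receives an ad-isomorphism from a datum of Hodge type with the same local reflex field as $(G,X)$. The required shtuka is then, étale locally, a pushout of the shtuka on a Hodge type model.

## 1. Introduction

Let $(G,X)$ be a Shimura datum, $\mathcal G$ a parahoric model of $G_{\mathbb Q_p}$, and $E$ the completion of the reflex field at a place above $p$. All levels have the form $K=K_pK^p$, with $K_p=\mathcal G(\mathbb Z_p)$ and $K^p$ neat. A *model* of $\mathrm{Sh}_K=\mathrm{Sh}_K(G,X)_E$ is a normal, flat, separated $\mathcal O_E$-scheme of finite type with that generic fibre.

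The variety $\mathrm{Sh}_K$ carries a $\mathcal G^c$-shtuka $\mathscr P_{K,E}$, where $G^c$ is the cuspidal quotient of $G$. Following [PR1, Conj. 4.2.2] and [Da, Conj. 4.5], a system of models $\{\mathscr S_K\}_{K^p}$ is *canonical* if:

* **(i)** $(\varprojlim\mathscr S_K)(R)=(\varprojlim \mathrm{Sh}_K)(R[1/p])$ for every discrete valuation ring $R$ over $\mathcal O_E$ of characteristic $(0,p)$;
* **(ii)** the transition maps and prime-to-$p$ Hecke translations extend to finite étale maps;
* **(iii)** $\mathscr P_{K,E}$ extends to a $\mathcal G^c$-shtuka $\mathscr P_K$ on $\mathscr S_K$;
* **(iv)** $\mathscr P_K$ is universal at every $\overline{\mathbb F}_p$-point, in the sense recalled in §2.

Pappas and Rapoport conjectured that such a system always exists. We reprove the main theorem of [DY].

**Theorem A (Daniels–Youcis).** *Let $(G,X,\mathcal G)$ be of abelian type, and let $\{\mathscr S^{\mathfrak d}_K\}$ be its Kisin–Pappas–Zhou models, for any choice of the auxiliary Hodge type datum $\mathfrak d$ in their construction. Then $\{\mathscr S^{\mathfrak d}_K\}$ is canonical.*

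In the terminology of [DY], this covers every acceptable datum and every very good, well-adapted $\mathfrak d$. In particular it gives the conjecture in abelian type for $p>3$, and for $p>2$ with the models of [KPZ]. These hypotheses enter our proof only through the existence of the construction.

### Previous work

The conjecture was proved in Hodge type by Pappas–Rapoport [PR1] and Daniels–van Hoften–Kim–Zhang [DvHKZ], and for tori by Daniels [Da]. Abelian type at hyperspecial level is due to Imai–Kato–Youcis [IKY], with another proof by Madapusi–Youcis [MY]. Van Hoften and Sempliner [vHS] proved a weaker form of Theorem A with $\mathcal G^{\rm ad}$ in place of $\mathcal G^c$. Yang [Ya] treated some cases with $p=2$. The most general result is that of Mao and Wu [MW, Thm. D]. It covers all primes and quasi-parahoric levels, using specially constructed "accessible" Hodge type liftings.

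The proof in [DY] passes through an auxiliary datum of Lovering [Lo], treated as a datum of abelian type. Its shtuka is glued from a Hodge type shtuka and a toral one. This requires:

* results on exact sequences and fibre products of parahoric group schemes, resting on $R$-smoothness;
* gluing of torsors for fibre products of groups, and the toral theorem of [Da];
* functoriality of the abelian type construction for ad-isomorphisms, abelianizations and products;
* transport of the shtuka between connected components;
* a closed immersion theorem for integral local Shimura varieties, to verify (iv).

### What is new

Our proof needs none of these steps. The new point is Theorem B: there are morphisms of Shimura data
$$(G_1,X_1)\longleftarrow (H,Y)\longrightarrow (G^c,X^c),$$
where $(G_1,X_1)$ underlies $\mathfrak d$, and $(H,Y)$ **is itself of Hodge type**, with local reflex field $E$. The Hodge type theorem therefore supplies the shtuka for $H$ together with its universality. We push this shtuka out to $\mathcal G^c$ and descend it along an étale cover. The result is a criterion for (iii) and (iv), Theorem C, which works at a single finite level and for every $p$. We claim a simpler proof, not new cases of the conjecture.

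The group $H$ is a variant of Lovering's fibre product [Lo, §4.6], with the Serre torus in place of his induced torus. The idea of accounting for the centre by a CM abelian variety goes back to Deligne [De, §2.3] and Milne [Mi].

## 2. Conventions and quoted results

Fix an isomorphism $\mathbb C\cong\overline{\mathbb Q}_p$ inducing the chosen $p$-adic places. The *local reflex field* of a Shimura datum is the closure of its reflex field in $\overline{\mathbb Q}_p$. Put $k=\overline{\mathbb F}_p$.

**Groups.** A $\mathbb Q$-torus is *cuspidal* if it is isogenous to the product of a $\mathbb Q$-split torus and an $\mathbb R$-anisotropic $\mathbb Q$-torus. The group $G^c$ is the quotient of $G$ by the smallest central subtorus such that the quotient has cuspidal connected centre. In Hodge type, $G=G^c$. See [KSZ, §1.5 and Lemma 5.1.2].

An *ad-isomorphism* is a homomorphism of reductive groups that maps centre into centre and induces an isomorphism of adjoint groups. Over $\mathbb Q_p$ it identifies the reduced buildings. It extends to the parahoric group schemes attached to a common facet, by functoriality of the Kottwitz homomorphism and [BT, 1.7.6]. The parahoric $\mathcal G^c$ is attached to the same facet as $\mathcal G$.

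**The generic shtuka.** The shtuka $\mathscr P_{K,E}$ is attached to the de Rham $\mathcal G^c(\mathbb Z_p)$-torsor defined by the tower at $p$. This construction commutes with pullback and pushout [PR1, §§2.5–2.6, 4.1]. It has the following consequence.

**(2.1)** Let $f:(G',X')\to(G,X)$ be a morphism of Shimura data that is an ad-isomorphism, and let $g\in G(\mathbb A_f)$ satisfy $g^{-1}f(K')g\subset K$. Suppose that $\mathcal G'$ and $g_p\mathcal Gg_p^{-1}$ are attached to the same facet. Then, under $[x,a]\mapsto[fx,f(a)g]$, the shtuka on $\mathrm{Sh}_K$ pulls back to the pushout of the shtuka on $\mathrm{Sh}_{K'}$ along $\operatorname{int}(g_p^{-1})\circ f:\mathcal G'^c\to\mathcal G^c$.

**Universality.** A shtuka on a separated $\mathcal O_E$-scheme $\mathscr S$ of finite type means a shtuka on the v-sheaf $\mathscr S^{\lozenge/}$ of [PR1]. Let $\mathscr P$ be a $\mathcal G$-shtuka on $\mathscr S$, bounded by a minuscule class $\mu$ defined over $E$, and let $y\in\mathscr S(k)$.

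A trivialization of $y^*\mathscr P$ gives an element $b\in G(\breve{\mathbb Q}_p)$ and a base point $x_0$ of the integral local Shimura variety $\mathcal M^{\rm int}_{\mathcal G,b,\mu}$. Write $\widehat{\mathcal M}_{\mathcal G,b,\mu}$ for the completion at $x_0$, base changed to $\mathcal O_{\breve E}$. Write $R_y$ for the completed local ring of $\mathscr S\otimes\mathcal O_{\breve E}$ at $y$.

We call $\mathscr P$ *universal at $y$* if there is an isomorphism
$$\widehat{\mathcal M}_{\mathcal G,b,\mu}\xrightarrow{\ \sim\ }\operatorname{Spd}R_y$$
over $\mathcal O_{\breve E}$ that pulls $\mathscr P$ back to the tautological shtuka. We call $\mathscr P$ *universal* if this holds for all $y$. The property does not depend on the trivialization. It is étale local on $\mathscr S$ and is preserved by finite extension of $E$.

Besides standard facts, we quote four results. The first three are local or concern Hodge type only. The fourth describes the models in Theorem A and does not involve shtukas.

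**(Q1) Full faithfulness** [PR1, Thm. 2.7.7, Cor. 2.7.10]. On a normal, flat, separated $\mathcal O_E$-scheme of finite type, an isomorphism between the generic fibres of two $\mathcal G$-shtukas extends uniquely.

**(Q2) Ad-isomorphisms** [PR2, Prop. 5.3.1]. An ad-isomorphism $f:\mathcal H\to\mathcal G$ of parahorics attached to the same facet induces, by pushout, an isomorphism $\widehat{\mathcal M}_{\mathcal H,b,\mu}\to\widehat{\mathcal M}_{\mathcal G,f(b),f\mu}$. Hence the pushout along $f$ of a universal shtuka is universal.

**(Q3) Hodge type** [PR1, Thm. 4.5.2], [DvHKZ, Thm. I]. For every Hodge type datum and every parahoric, the usual models, obtained by normalization from a Siegel moduli space, are canonical. A morphism of Hodge type data that extends to the parahorics extends to these models [PR1, Cor. 4.3.2], [DvHKZ, 4.1.10].

To state the fourth result, define a *Hodge lift* of $(G,X)$ to consist of:

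* a Hodge type datum $(G_1,X_1)$ whose reflex field lies in $E$;
* a central isogeny $\alpha:G_1^{\rm der}\to G^{\rm der}$ that identifies the adjoint Shimura data;
* a connected component $X^+$ common to $X_1$ and $X$, inside $X_1^{\rm ad}=X^{\rm ad}$.

Given a parahoric $\mathcal G_1$, a level $K_1$ and an unramified extension $E'/E$, the *neutral component* of $\mathscr S_{K_1}(G_1,X_1)\otimes\mathcal O_{E'}$ is the connected component containing the complex points $[x,1]$, $x\in X^+$. These points form a geometric component of its generic fibre. So if the neutral component is normal, hence irreducible, they are Zariski dense in it.

**(Q4) The Kisin–Pappas–Zhou construction** [KP, §4.6, especially 4.6.13–4.6.18], [KZ, §5.2], [KPZ, §7], following [Ki, §3.4]. The datum $\mathfrak d$ gives a Hodge lift and a parahoric $\mathcal G_1$ attached to the facet of $\mathcal G$. The $\mathscr S_K^{\mathfrak d}$ are models satisfying (i) and (ii). Over $\mathcal O_{E^{\rm ur}}$ they are assembled from quotients of neutral Hodge type components by free actions, translated by elements of Deligne's group $\mathscr A(G)$.

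Explicitly, each connected component of $\mathscr S_K^{\mathfrak d}\otimes\mathcal O_{E^{\rm ur}}$ is the image of a finite étale map from the neutral component of $\mathscr S_{K_1}(G_1,X_1)\otimes\mathcal O_{E^{\rm ur}}$, for some $K_1^p$. On complex points this map has the form
$$[x,1]\longmapsto[\gamma x,g],\qquad \gamma\in G^{\rm ad}(\mathbb Q)^+,\quad g\in G(\mathbb A_f),\quad \gamma K_p\gamma^{-1}=g_pK_pg_p^{-1}.\tag{2.2}$$
The last equality says that the translating element normalizes $K_p$, as it must in order to act on $\mathrm{Sh}_{K_p}$. (The cosets used in the construction have such representatives because $G^{\rm ad}(\mathbb Q)^+$ is dense in $G^{\rm ad}(\mathbb Q_p)$.)

## 3. The Hodge type cover

Let $L\subset\mathbb C$ be a CM field, with inclusion $\tau_0$. Its *Serre torus* $T$ is the $\mathbb Q$-torus with character group
$$X^*(T)=\{\,n:\operatorname{Hom}(L,\mathbb C)\to\mathbb Z\ \mid\ n(\tau)+n(\bar\tau)\text{ is independent of }\tau\,\}.$$
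Let $\mu_T$ be the cocharacter $n\mapsto n(\tau_0)$, and put $h_T(z)=\mu_T(z)\overline{\mu_T(z)}$. Let $\nu\in X^*(T)$ be the constant function $1$. Then $\nu(h_T(z))=z\bar z$. Every $\mathbb Q$-rational character of $T$ is a constant function, hence a power of $\nu$. The following fact is classical.

**Lemma 3.1.** *The datum $(T,h_T)$ is of Hodge type and has reflex field $L$.*

*Proof.* Let $\Sigma\subset X^*(T)$ be the set of indicator functions of CM types of $L$. These functions separate the embeddings of $L$, so the field of definition of $\mu_T$ is $L$. They also generate $X^*(T)$, since their differences generate the functions with $n(\tau)+n(\bar\tau)=0$.

Let $A$ be the étale $\mathbb Q$-algebra with $\operatorname{Hom}(A,\mathbb C)=\Sigma$ as a Galois set. Complex conjugation acts on $\Sigma$ by $\Phi\mapsto1-\Phi$. This has no fixed point and commutes with the Galois action, so $A$ is a product of CM fields. The surjection $\mathbb Z[\Sigma]\to X^*(T)$ embeds $T$ in $\operatorname{Res}_{A/\mathbb Q}\mathbb G_m$, and $s\bar s=\nu(s)$ for $s\in T$.

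Each $\Phi\circ h_T$ is $z\mapsto z$ or $z\mapsto\bar z$. So $h_T$ is the complex structure on $A_{\mathbb R}$ given by $I=h_T(i)$, and $\bar I=-I$. Choose $\xi\in A$ close to $I$ with $\bar\xi=-\xi$. The form
$$\psi(a,a')=\operatorname{Tr}_{A/\mathbb Q}(\xi a\overline{a'})$$
is alternating, and $T$ scales it by $\nu$. Finally, $\psi(a,Ia)=\operatorname{Tr}(\xi\bar I a\bar a)$ is positive definite, since $\xi\bar I$ is close to $1$. ∎

**Theorem B.** *Let $(G_1,X_1,\alpha,X^+)$ be a Hodge lift of $(G,X)$. There are a datum $(H,Y)$ of Hodge type with local reflex field $E$ and morphisms of Shimura data*
$$(G_1,X_1)\xleftarrow{\ r\ }(H,Y)\xrightarrow{\ q\ }(G^c,X^c)$$
*with the following properties.*

* *(a) The maps $r$ and $q$ are ad-isomorphisms with $q^{\rm ad}=\alpha^{\rm ad}\circ r^{\rm ad}$, and they identify a component of $Y$ with $X^+$.*
* *(b) The abelianization $T$ of $H$ is a Serre torus, and $H\to G_1\times T$ is a closed immersion.*

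*Proof.* **Step 1: a common cover.** Let $G_2$ be the identity component of $G_1\times_{G^{\rm ad}}G^c$. By a dimension count, it is generated by the central torus $Z(G_1)^\circ\times Z(G^c)^\circ$ and the graph of the map $G_1^{\rm der}\to G^c$ induced by $\alpha$. So $G_2$ is reductive, and its derived group is this graph, which we identify with $G_1^{\rm der}$.

A point of $X^+$ gives homomorphisms from the Deligne torus $\mathbb S$ to $G_{1,\mathbb R}$ and $G^c_{\mathbb R}$ that agree in the adjoint group. Since $\mathbb S$ is connected, they define $h_2:\mathbb S\to G_{2,\mathbb R}$.

Put $D=G_2^{\rm ab}$, and let $\mu_D\in X_*(D)$ be the Hodge cocharacter induced by $h_2$. The map $D\to G_1^{\rm ab}\times (G^c)^{\rm ab}$ is an isogeny. Hence $D$ is cuspidal, and the field of definition $L_0$ of $\mu_D$ lies in $E$.

**Step 2: a map from a Serre torus to $D$.** Since $D$ is cuspidal, there is a decomposition of Galois modules $X_*(D)_{\mathbb Q}=W^+\oplus W^-$ in which $W^+$ is trivial and complex conjugation acts by $-1$ on $W^-$. This has two consequences.

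* Complex conjugation commutes with the Galois action on $X_*(D)$. So $L_0$ is CM or totally real.
* The sum $\sigma\mu_D+\overline{\sigma\mu_D}$ is independent of $\sigma\in\operatorname{Gal}(\overline{\mathbb Q}/\mathbb Q)$. It is twice the $W^+$-component of $\mu_D$.

Choose a totally real number field $L_1$ that is dense in $E$. To obtain one, approximate the minimal polynomial of a generator of $E/\mathbb Q_p$ by a rational polynomial with only real roots, and apply Krasner's lemma. Choose also an integer $d>0$ with $\sqrt{-d}\in\mathbb Q_p$. Then $L=L_0L_1(\sqrt{-d})$ is a CM field that is dense in $E$.

Let $T$ be the Serre torus of $L$. By the second consequence above,
$$\chi\longmapsto\big(\tau\mapsto\langle\chi,\tau\mu_D\rangle\big)$$
is a Galois-equivariant map $X^*(D)\to X^*(T)$. The corresponding homomorphism $T\to D$ carries $\mu_T$ to $\mu_D$. It therefore carries $h_T$ to the image of $h_2$.

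**Step 3: the datum.** Put
$$H=G_2\times_DT,\qquad h=(h_2,h_T),$$
and let $Y$ be the $H(\mathbb R)$-conjugacy class of $h$. The group $H$ is an extension of $T$ by $G_1^{\rm der}$. So it is connected and reductive, with derived group $G_1^{\rm der}$.

Let $r$ and $q$ be the projections to $G_1$ and $G^c$. On derived groups, $r$ is the identity and $q$ is the central isogeny induced by $\alpha$. This gives (a) and (b). The pair $(H,Y)$ is a Shimura datum because Deligne's axioms involve only the adjoint datum.

The groups $H\subset G_1\times T$ have the same derived group. So two cocharacters of $H$ are conjugate exactly when they are conjugate in $G_1\times T$. The reflex field of $(H,Y)$ is therefore the compositum of $L$ with the reflex field of $(G_1,X_1)$. Its closure is $E$.

**Step 4: a Hodge embedding.** Choose a Hodge embedding $G_1\hookrightarrow\mathrm{GSp}(V_1,\psi_1)$, and let $T\hookrightarrow \mathrm{GSp}(A,\psi)$ be as in Lemma 3.1. Choose the sign of $\psi_1$ so that $\psi_1(v,h(i)v)$ is positive definite.

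The similitude character of $\psi_1$ gives a $\mathbb Q$-rational character of $H$, hence of $T$. It is therefore a power of $\nu$. It sends $h(z)$ to $z\bar z$, so it equals $\nu$. Thus $H$ scales $\psi_1$ and $\psi$ by the same character. By (b) we obtain an embedding
$$H\hookrightarrow\mathrm{GSp}(V_1\oplus A,\ \psi_1\oplus\psi).$$
Under it, $h$ is a complex structure polarized by $\psi_1\oplus\psi$. So $(H,Y)$ is of Hodge type. ∎

## 4. Comparing the two Hodge type models

The next lemma is a form of the rigidity result [PR1, Prop. 4.2.5]. We include a proof.

**Lemma 4.1.** *Let $\phi:\mathscr U\to\mathscr V$ be a morphism of normal, flat, separated $\mathcal O_E$-schemes of finite type, and let $y\in\mathscr U(k)$. Let $\mathscr P$ be a shtuka on $\mathscr V$. If $\mathscr P$ is universal at $\phi(y)$ and $\phi^*\mathscr P$ is universal at $y$, then $\phi$ is étale at $y$.*

*Proof.* The rings $R_y$ and $R_{\phi(y)}$ are normal and flat over $\mathcal O_{\breve E}$, so $\operatorname{Spd}$ is fully faithful on them [SW, Prop. 18.4.1]. The hypotheses identify both completions with the same $\widehat{\mathcal M}=\widehat{\mathcal M}_{\mathcal G,b,\mu}$. The map $\phi$ becomes an endomorphism $u$ of $\widehat{\mathcal M}$ that preserves the tautological shtuka up to isomorphism. It suffices to show that $u$ is an automorphism.

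The maps $u$ and $\mathrm{id}$ classify the same shtuka with two framings. So they differ by a section $a$ of the automorphism sheaf of the bundle $\mathcal E_b$ on the Fargues–Fontaine curve. By [FS, Prop. III.5.1], this sheaf is $U\rtimes\underline{J_b(\mathbb Q_p)}$, where $U$ is a successive extension of Banach–Colmez spaces $H^0(\mathcal O(m/n))$ with $m,n>0$.

For a finite extension $F/\breve E$ we have $U(\operatorname{Spd}F)=1$, because
$$\big((B_{\rm cris}^+)^{\varphi^n=p^m}\big)^{\operatorname{Gal}(\bar F/F)}=\breve{\mathbb Q}_p^{\ \varphi^n=p^m}=0.$$
The rigid generic fibre of $\operatorname{Spf}R_y$ is connected [dJ, Lemma 7.3.5]. So the projection of $a$ to $J_b(\mathbb Q_p)$ takes a constant value $j$ on it.

It follows that $u(z)=jz$ for every classical point $z$ of this generic fibre. Specializing gives $jx_0=x_0$, so $j$ acts as an automorphism of $\widehat{\mathcal M}$. The endomorphisms of $R_y$ induced by $u$ and $j$ agree at every maximal ideal of the reduced Jacobson ring $R_y[1/p]$. Hence $u=j$. ∎

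Keep the notation of Theorem B. Let $\mathcal H$ and $\mathcal G_1$ be parahorics attached to the same facet, and choose levels with $r(K_H)\subset K_1$. Let $\mathscr S_{K_H}$ and $\mathscr S_{K_1}$ be the canonical models given by (Q3), with shtukas $\mathscr P_H$ and $\mathscr P_1$.

Fix a finite unramified extension $E'/E$, and let $\mathscr C$ and $\mathscr C_1$ be their neutral components over $\mathcal O_{E'}$. Since $(H,Y)$ has local reflex field $E$, the scheme $\mathscr C$ is finite étale over $\mathscr S_{K_H}$, and hence normal. By (Q3) there is a morphism $r:\mathscr C\to\mathscr C_1$.

**Proposition 4.2.** *If $\mathscr C_1$ is normal, then $r:\mathscr C\to\mathscr C_1$ is étale and surjective.*

*Proof.* On each complex component, $r$ is a finite covering map between arithmetic quotients of the same hermitian domain. Since $\mathscr C_1[1/p]$ is connected, $r$ is finite étale and surjective on generic fibres.

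By (2.1) and (Q1), we have $r^*\mathscr P_1\cong\mathscr P_H\times^{\mathcal H}\mathcal G_1$ on $\mathscr C$. This shtuka is universal by (Q2) and (Q3). The shtuka $\mathscr P_1$ is universal on $\mathscr C_1$ by (Q3). So $r$ is étale along the special fibre, by Lemma 4.1.

Now let $y_1\in\mathscr C_1(k)$. By flatness, $y_1$ lifts to a point $z_1\in\mathscr C_1(\mathcal O_F)$ for some finite $F/\breve E$. After enlarging $F$, there is $z\in\mathscr C(F)$ above $z_1$. It suffices to show that $z$ extends over $\mathcal O_F$, since its reduction then maps to $y_1$.

The groups $H$, $G_1$ and $T$ have cuspidal connected centres. So their prime-to-$p$ towers over a neat level are torsors under the prime-to-$p$ level subgroup. The fibre over $z$ of the tower for $H$ gives a homomorphism
$$\rho:\operatorname{Gal}(\bar F/F)\longrightarrow K_H^p\subset G_1(\mathbb A_f^p)\times T(\mathbb A_f^p),$$
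where the inclusion is Theorem B(b). Its two components describe the fibres of the towers for $G_1$ and $T$ over the images of $z$. Both components are trivial:

* The tower for $G_1$ is pro-finite étale over $\mathscr S_{K_1}$, the point $z_1$ is integral, and $\mathcal O_F$ is strictly henselian.
* By the reciprocity law defining the canonical model for $T$, inertia acts on $T(\mathbb Q)\backslash T(\mathbb A_f)$ through the image of $\mathcal O_E^\times$ in $T(\mathbb Q_p)$. This image is compact. So inertia acts trivially on the prime-to-$p$ tower whose level at $p$ is the maximal compact subgroup of $T(\mathbb Q_p)$.

Thus $\rho=1$, and $z$ lifts to an $F$-point of the prime-to-$p$ tower for $H$. By axiom (i) for $H$, its image in $\mathscr S_{K_H}$ extends over $\mathcal O_F$. So does $z$, because $\mathscr C\to\mathscr S_{K_H}$ is finite. ∎

## 5. Proof of Theorem A

Let $\mathscr S$ be a model of $\mathrm{Sh}_K(G,X)_E$. A *Hodge chart* of $\mathscr S$ is an étale $\mathcal O_E$-morphism $\pi:\mathscr C_1\to\mathscr S$ for which there is $g\in G(\mathbb A_f)$ with the following properties:

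* $\mathscr C_1$ is the neutral component, over some finite unramified $E'/E$, for a Hodge lift of $(G,X)$ with parahoric $\mathcal G_1$ and level $K_1$;
* $\mathcal G_1$ and $g_p\mathcal Gg_p^{-1}$ are attached to the same facet;
* $\pi([x,1])=[x,g]$ for all $x\in X^+$.

**Theorem C.** *Let $p$ be any prime. If a model $\mathscr S$ of $\mathrm{Sh}_K(G,X)_E$ is covered by the images of Hodge charts, then $\mathscr P_{K,E}$ extends to a universal $\mathcal G^c$-shtuka on $\mathscr S$.*

*Proof.* **Step 1: the shtuka over a chart.** Let $\pi:\mathscr C_1\to\mathscr S$ be a Hodge chart, and apply Theorem B to its Hodge lift. Let $\mathcal H$ be the parahoric attached to the facet of $\mathcal G_1$. Writing $g$ also for its image in $G^c(\mathbb A_f)$, we obtain an ad-isomorphism
$$f=\operatorname{int}(g_p^{-1})\circ q:\ \mathcal H\longrightarrow\mathcal G^c.$$

Let $K^c$ be the product of $\mathcal G^c(\mathbb Z_p)$ and the image of $K^p$. Choose $K_H^p$ so small that $r(K_H)\subset K_1$ and $g^{-1}q(K_H)g\subset K^c$. Let $\mathscr C$ be the neutral component for $H$ over $\mathcal O_{E'}$. The scheme $\mathscr C_1$ is normal, being étale over $\mathscr S$. By Proposition 4.2, the composite $\pi r:\mathscr C\to\mathscr S$ is étale and has the same image as $\pi$.

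Consider the diagram of $E$-schemes
$$\begin{array}{ccc}
\mathscr C[1/p]&\longrightarrow&\mathrm{Sh}_{K_H}(H,Y)_E\\[2pt]
{\scriptstyle\pi r}\big\downarrow& &\big\downarrow{\scriptstyle q_g}\\[2pt]
\mathrm{Sh}_K(G,X)_E&\longrightarrow&\mathrm{Sh}_{K^c}(G^c,X^c)_E,
\end{array}$$
where $q_g[y,a]=[qy,q(a)g]$ and the horizontal maps are the natural ones. Both composites send $[x,1]$ to $[x,g]$ for $x\in X^+$. These points are Zariski dense, so the diagram commutes.

Apply (2.1) to the bottom map and to $q_g$. It shows that $(\pi r)^*\mathscr P_{K,E}$ is isomorphic to the generic fibre of
$$\mathscr Q=\mathscr P_H|_{\mathscr C}\times^{\mathcal H,f}\mathcal G^c.$$
The shtuka $\mathscr Q$ is bounded by the Hodge cocharacter of $(G^c,X^c)$. It is universal by (Q2) and (Q3).

**Step 2: descent.** Finitely many of the schemes $\mathscr C$ together form an étale surjection $\mathscr U\to\mathscr S$. By Step 1, the pullback of $\mathscr P_{K,E}$ to $\mathscr U[1/p]$ extends to a universal shtuka $\mathscr Q$ on $\mathscr U$.

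The double and triple fibre products of $\mathscr U$ over $\mathscr S$ are étale over $\mathscr S$, so (Q1) applies to them. Hence the descent datum on the generic fibre of $\mathscr Q$ extends to $\mathscr U\times_{\mathscr S}\mathscr U$, and it satisfies the cocycle condition by uniqueness.

The map $\mathscr U^{\lozenge/}\to\mathscr S^{\lozenge/}$ is a v-cover, and shtukas satisfy v-descent [SW, Prop. 19.5.3]. So $\mathscr Q$ descends to a shtuka $\mathscr P_K$ on $\mathscr S$ extending $\mathscr P_{K,E}$. Boundedness and universality are étale local, so $\mathscr P_K$ inherits both from $\mathscr Q$. ∎

*Proof of Theorem A.* Axioms (i) and (ii) are part of (Q4). Consider one of the maps (2.2). Replace $\alpha$ by $\operatorname{int}(\gamma)\circ\alpha$, which gives another Hodge lift. The map now reads $[x,1]\mapsto[x,g]$, and $\mathcal G_1$ is attached to the facet of $\gamma\mathcal G\gamma^{-1}=g_p\mathcal Gg_p^{-1}$.

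The source and the map descend to $\mathcal O_{E'}$ for some finite unramified $E'/E$. Composing with the projection to $\mathscr S_K^{\mathfrak d}$ gives a Hodge chart. By (Q4) these charts cover $\mathscr S^{\mathfrak d}_K$, so Theorem C gives (iii) and (iv). ∎

By (Q1), the shtukas $\mathscr P_K$ are unique and compatible with the prime-to-$p$ Hecke action. As in [DY], the uniqueness and functoriality of canonical models [PR1, §§4.2–4.3] then show that $\mathscr S_K^{\mathfrak d}$ is independent of $\mathfrak d$ and functorial in $(G,X,\mathcal G)$.
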